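\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}

\title{Interfaces in annihilating branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles of several types diffuse and branch on the real line, and two particles of different types disappear when they meet. Ahlberg, Angel and Kolesnik proved that a single interface between two types has a limiting speed with a non-atomic law, and asked what happens when there are several interfaces. We treat any number of types and any finite initial configuration. Almost surely, the distance from each surviving interface to some straight line tends to zero, and the slopes of these lines are distinct. The joint law of the slopes is equivalent to Lebesgue measure. With two types, the slopes are exactly the zeros of a random analytic function.
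\end{abstract}

\section{Introduction}

{\bf Annihilating branching Brownian motion} (ABBM) was introduced by Ahlberg, Angel and Kolesnik~\cite{AAK}. Particles, each carrying a type, move on $\R$ as independent Brownian motions and split into two particles of the same type at rate one. Two particles of different types are both removed as soon as they meet. With a single type this is ordinary {\bf branching Brownian motion} (BBM). We always assume that the initial configuration is finite and {\bf non-trivial}, meaning that particles of different types start at different points.

Read from left to right, a configuration splits into {\bf blocks}, which are maximal runs of particles of one type. Number the blocks at time $t$ by $0,1,\dots,K(t)$, with $K(t)=0$ if no particle is left. For $1\le j\le K(t)$, let $I_j^-(t)$ be the position of the last particle of block $j-1$, and $I_j^+(t)$ that of the first particle of block $j$. The $j$th {\bf interface} $I_j(t)$ is the midpoint of these two. Blocks can disappear but are never created, so $K(t)$ decreases to a limit $K$.

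Theorem 2 of \cite{AAK} concerns two types and $K(0)=1$. It states that $I_1(t)/t$ converges almost surely on $\{K=1\}$, and that the law of the limit has no atoms and has support $[-\sqrt2,\sqrt2]$. For several interfaces the existence of speeds was left open, as was the question of whether every surviving block occupies a segment of linear length \cite[Section 6.2]{AAK}. Our first result answers both questions positively, and replaces the error $o(t)$ by a complete asymptotic expansion.

\begin{thm}\label{thm:lines}
Consider ABBM with any number of types, started from any finite, non-trivial configuration. Almost surely there are speeds
\[
-\sqrt2<\lambda_1<\dots<\lambda_K<\sqrt2
\]
and real numbers $c_{j,0},c_{j,1},\dots$ such that, for all $1\le j\le K$ and $r\ge1$,
\[
I_j^\pm(t)=\lambda_jt+\sum_{n=0}^{r-1}c_{j,n}t^{-n}+O(t^{-r})\qquad\text{as }t\to\infty.
\]
In particular, $I_j(t)-\lambda_jt$ converges almost surely.
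\end{thm}

Next, we determine the null sets of the law of the speeds. Let
\[
\Sigma_k=\{y\in\R^k:-\sqrt2<y_1<\dots<y_k<\sqrt2\}.
\]

\begin{thm}\label{thm:law}
In the setting of Theorem \ref{thm:lines}, let $1\le k\le K(0)$. Then $\P(K=k)>0$, and conditionally on $K=k$ the vector $(\lambda_1,\dots,\lambda_k)$ has a density which is positive almost everywhere on $\Sigma_k$.
\end{thm}

Both theorems are new even for a single interface. When there are two types, which we call {\bf positive} and {\bf negative}, the lines can be identified. Let $\Xi_t$ be the signed counting measure of the particles. As in \cite{AAK}, the limit
\begin{equation}\label{eq:Z}
Z(\lambda)=\lim_{t\to\infty}\int e^{\lambda x-(1+\lambda^2/2)t}\,\Xi_t(dx)
\end{equation}
exists and is analytic on $(-\sqrt2,\sqrt2)$. By {\bf survival} we mean the event that some particle is present at all times.

\begin{thm}\label{thm:zeros}
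For two types, almost surely on survival, the zeros of $Z$ in $(-\sqrt2,\sqrt2)$ are exactly $\lambda_1,\dots,\lambda_K$. All of them are simple, and
\[
c_{j,0}=\frac{Z''(\lambda_j)}{2Z'(\lambda_j)}.
\]
\end{thm}

The formula has a short explanation. The net density of particles at $x$ is close to the mean density of BBM multiplied by $Z(x/t)-Z''(x/t)/(2t)$, and this factor changes sign near $\lambda_jt+c_{j,0}$. However, the net density does not see a thin block hidden among particles of the other sign, and it says nothing about blocks travelling at speed $\pm\sqrt2$. It would also allow a multiple zero of $Z$, which would carry blocks of width $\sqrt t$. Most of the proof of Theorem \ref{thm:lines} consists of excluding these three possibilities.

\subsection{Background}

Annihilating systems with branching were studied on finite graphs by Ahlberg, Griffiths, Janson and Morris~\cite{AGJM}, and on $\mathbb Z^d$ by Ahlberg, Griffiths and Janson~\cite{AGJ}. The two couplings used below come from this line of work. The conservative coupling is from \cite{AGJM}. The coupling with marked particles is that of \cite[Section 4]{AAK}, itself inspired by \cite{AGJM}. There it changes one branching event, whereas we use it to add many particles at chosen places. The use of the derivative martingale and of Madaule's theorem~\cite{Mad} at speed $\sqrt2$ also follows \cite{AAK}.

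Our estimates for a single BBM are of a known kind. Uniform convergence of the additive martingales, and the resulting local limit theorem, are due to Biggins~\cite{Big92}. Expansions to all orders were obtained by Gr\"ubel and Kabluchko~\cite{GK} for lattice branching random walks and by Hou, Ren and Song~\cite{HRS} for BBM. We need a version that is uniform in the speed and valid on short intervals, so we include a proof. The criterion for absolute continuity in Section \ref{sec:law} is a variant of those of Fournier and Printems~\cite{FP} and Debussche and Romito~\cite{DR}.

\subsection{Outline}

Section \ref{sec:bbm} collects facts about BBM, and Section \ref{sec:couplings} describes the couplings. In Section \ref{sec:speeds} we give each block its own share of the martingale limits. These shares are upper semicontinuous in the speed, which forces every interface to travel at a zero of $Z$. An extra positive particle raises $Z$ everywhere while hardly changing the law of the process, and this prevents two interfaces from having the same speed. Theorems \ref{thm:lines} and \ref{thm:zeros} follow. In Section \ref{sec:law} we prove Theorem \ref{thm:law}, by adding just enough particles near one interface to move its speed by a prescribed small amount. Section \ref{sec:open} lists some remaining questions.

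\section{BBM and its martingales}\label{sec:bbm}

\subsection{Additive martingales}

A BBM may start at any time $s\ge0$ from finitely many particles. It is {\bf standard} if it starts at time $0$ from one particle at the origin. We write $X_u(t)$ for the positions at time $t$, $B_t$ for their counting measure, and $(\cF_t)$ for the underlying filtration. For complex $z$, let $w_z(t,x)=e^{zx-(1+z^2/2)t}$. For real $\lambda$ and $\theta$ we have
\begin{equation}\label{eq:w}
w_{\lambda+i\theta}(t,x)=w_\lambda(t,x)\,e^{i\theta(x-\lambda t)+\theta^2t/2}.
\end{equation}
The {\bf additive} and {\bf derivative martingales} are
\[
W_t(z)=\sum_uw_z(t,X_u(t)),\qquad
D_t=\sum_u(\sqrt2t-X_u(t))\,w_{\sqrt2}(t,X_u(t)).
\]
Their limits are denoted by $W(z)$ and $D$. If the particles at time $s$ are at $x_1,\dots,x_n$, then
\begin{equation}\label{eq:branch}
W(z)=\sum_m w_z(s,x_m)W^{(m)}(z),\qquad D=\sum_m w_{\sqrt2}(s,x_m)D^{(m)},
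\end{equation}
where the $(W^{(m)},D^{(m)})$ are limits for independent standard BBMs. We often use the von Bahr--Esseen inequality~\cite{vBE}: for martingale differences $d_m$ and $1\le p\le2$, we have $\E|\sum d_m|^p\le C\sum\E|d_m|^p$ with an absolute constant $C$. The next lemma is essentially in \cite{Big92}.

\begin{lemma}\label{lem:rate}
Let $0<b<\sqrt2$. There are $p\in(1,2]$ and $\kappa,\theta_0>0$ such that the following holds on $U=\{\lambda+i\theta:|\lambda|\le b,\ |\theta|\le\theta_0\}$. Start a BBM at time $0$ from at most $n$ particles in $[-R,R]$. Let $S$ be an $\cF_t$-measurable set of particles alive at time $t$, and let $(W^S_r)_{r\ge t}$ be the additive martingale of their descendants. Then $W_r^S$ almost surely converges uniformly on a neighbourhood of $U$, and
\[
\Big\|\sup_{r\ge t}\sup_U|W^S_r-W^S|\Big\|_{L^p}\le C(b,R)\,n^{1/p}e^{-\kappa t}.
\]
\end{lemma}

\begin{proof}
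Choose $b_1>b$ and $p\in(1,2]$ with $pb_1^2<2$. If $\theta_0$ and $\kappa$ are small, then for $z=\lambda+i\theta$ with $|\lambda|\le b_1$ and $|\theta|\le2\theta_0$,
\begin{equation}\label{eq:pth}
\E\sum_u|w_z(r,X_u(r))|^p\le Cn\,e^{-r[(p-1)(1-p\lambda^2/2)-p\theta^2/2]}\le Cn\,e^{-p\kappa r}.
\end{equation}
Given $\cF_r$, the increment $W^S_{r+1}(z)-W^S_r(z)$ is a sum of independent centred terms, one for each particle. So its $L^p$ norm is at most $Cn^{1/p}e^{-\kappa r}$. Sum over $r=t,t+1,\dots$. Cauchy's formula gives the supremum over a neighbourhood of $U$, and Doob's inequality gives the supremum over $r$.
\end{proof}

It follows that $W$ is analytic near $(-\sqrt2,\sqrt2)$, and that almost surely $\sup_U|W_t-W|=O(e^{-\kappa t/2})$. In the standard case, $\E W(z)=1$ on $U$ and $\sup_U|W|\in L^p$.

For each fixed $|\lambda|<\sqrt2$ we have $W(\lambda)>0$ almost surely~\cite{Big77}. In fact, almost surely,
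\begin{equation}\label{eq:pos}
W(\lambda)>0\quad\text{for all }\lambda\in(-\sqrt2,\sqrt2).
\end{equation}
Indeed, at the first branching time \eqref{eq:branch} writes a standard $W$ as a positive combination of two independent copies. The first has countably many zeros, and the second is almost surely positive at each of them.

\begin{lemma}\label{lem:half}
Almost surely, for all $\lambda\in(-\sqrt2,\sqrt2)$, the particles in $(-\infty,\lambda t]$ contribute $W(\lambda)/2+o(1)$ to $W_t(\lambda)$. The same holds for $[\lambda t,\infty)$.
\end{lemma}

\begin{proof}
Place a mass $w_\lambda(t,X_u(t))$ at $(X_u(t)-\lambda t)/\sqrt t$ for each $u$. By \eqref{eq:w}, the Fourier transform of this measure is $e^{-\xi^2/2}W_t(\lambda+i\xi/\sqrt t)$, which tends to $e^{-\xi^2/2}W(\lambda)$. Apply L\'evy's continuity theorem.
\end{proof}

\subsection{The derivative martingale}

Let $M_t$ be the position of the rightmost particle, and let $m(t)=\sqrt2t-\frac3{2\sqrt2}\log t$. We use the following facts about standard BBM, due to Bramson~\cite{Bra} and Lalley and Sellke~\cite{LS}. Almost surely, $W_t(\sqrt2)\to0$, $M_t-\sqrt2t\to-\infty$, and $D_t\to D\in(0,\infty)$. Moreover, for a constant $c_*>0$ and all $x$,
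\begin{equation}\label{eq:LS}
\P(M_t\le m(t)+x)\to\E\exp(-c_*De^{-\sqrt2x}).
\end{equation}
We also use Madaule's theorem \cite[Theorem 1.1]{Mad}, which states that
\begin{equation}\label{eq:Mad}
\frac{W(\lambda)}{\sqrt2-\lambda}\to2D\quad\text{in probability as }\lambda\uparrow\sqrt2.
\end{equation}
By \eqref{eq:branch}, this holds for any finite starting configuration. Chen and Pain~\cite{CP} have shown that the convergence is almost sure, but we will not need this.

\begin{lemma}\label{lem:tip}
Let $B$ and $B'$ be BBMs with respect to a common filtration, not necessarily independent. Almost surely on the event that $M_t\le M'_t$ for all large $t$, we have $D\le D'$.
\end{lemma}

\begin{proof}
We have $m(t)-m(t-r)\to\sqrt2r$. Hence \eqref{eq:LS} and \eqref{eq:branch} give $\P(M_t\le m(t)\mid\cF_r)\to\E[e^{-c_*D}\mid\cF_r]$ as $t\to\infty$. It follows that
\[
\P(\{M_t\le m(t)\}\cap E)\to\E[e^{-c_*D};E]
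\]
for $E\in\cF_r$, and by approximation for $E\in\cF_\infty$. The same holds for $B'$. Let $E$ be the event that $M_t\le M_t'$ eventually and $D>D'$. Then $\E[e^{-c_*D'};E]\le\E[e^{-c_*D};E]$, so $\P(E)=0$.
\end{proof}

\subsection{The density of particles}

Let $g_t(x)=(2\pi t)^{-1/2}e^{t-x^2/2t}$. For an analytic function $f$, put
\[
P_rf(\lambda,\eps)=\sum_{n=0}^{r-1}\frac{(-\eps/2)^n}{n!}f^{(2n)}(\lambda).
\]

\begin{prop}\label{prop:density}
Start a BBM at time $0$. Almost surely, for all $b<\sqrt2$ and $r\ge1$, as $t\to\infty$,
\begin{equation}\label{eq:density}
B_t(J)=\int_Jg_t(y)\,P_rW(y/t,1/t)\,dy+O\big(t^{-r}g_t(x)\big),
\end{equation}
uniformly over intervals $J\subset[-bt,bt]$ of length at most $1$ and $x\in J$.
\end{prop}

\begin{proof}
We first allow $J$ to have length up to $2$, and put $s=t/2$.

{\it Conditional mean.} By Fourier inversion of the Gaussian kernel, the measure $\E[B_t\mid\cF_s]$ has density
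\[
g_t(y)\sqrt{\frac t{2\pi}}\int_\R e^{-t\theta^2/2}\,W_s(y/t+i\theta)\,d\theta
\]
at $y$. By \eqref{eq:w} we have $|W_s(\lambda+i\theta)|\le e^{t\theta^2/4}W_s(\lambda)$, so the range $|\theta|>\theta_0$ contributes an exponentially small multiple of $g_t(y)$. In the range $|\theta|\le\theta_0$ we may replace $W_s$ by $W$, with an error of the same kind. Expanding $W$ in $\theta$ with remainder $O(\theta^{2r})$ and integrating gives $g_t(y)(P_rW(y/t,1/t)+O(t^{-r}))$. This holds almost surely, uniformly in $|y|\le bt$.

{\it Fluctuations.} Let $\lambda=x/t$. Then ${\bf 1}_J(y)\le C\sqrt t\,g_t(x)\,w_\lambda(t,y)$. So the number of descendants in $J$ at time $t$ of a particle $u$ alive at time $s$ is at most $C\sqrt t\,g_t(x)\,w_\lambda(s,X_u(s))$ times an independent copy of the standard $W_{t-s}(\lambda)$. By the von Bahr--Esseen inequality and \eqref{eq:pth},
\[
\big\|B_t(J)-\E[B_t(J)\mid\cF_s]\big\|_{L^p}\le C\sqrt t\,g_t(x)\,e^{-\kappa t/2}.
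\]
Let $q=r+1$, and cut each time interval $[n,n+1]$ into $n^{2q}$ equal steps. By Markov's inequality and Borel--Cantelli, \eqref{eq:density} holds along these grid times for all intervals with endpoints in $n^{-q}\mathbb Z$, since there are only polynomially many cases for each $n$.

{\it Interpolation.} The probability that some ancestral line moves by more than $n^{1-q}$ during one of these steps is $O(n^{2q}e^{n-n^2/2})$, so this happens for only finitely many $n$. Let $t$ lie between consecutive grid times $t_1$ and $t_2$. Shrink and enlarge $J$ to grid intervals $J^-$ and $J^+$ by moving each endpoint a distance between $2n^{1-q}$ and $3n^{1-q}$. Particles never die, so
\[
B_{t_1}(J^-)\le B_t(J)\le B_{t_2}(J^+).
\]
The derivatives of $\log g_t(y)$ are bounded in the relevant region, so the main terms for these three quantities differ by $O(n^{1-q}g_t(x))$. Applying the grid estimate with a slightly larger $b$ completes the proof.
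\end{proof}

\section{Two couplings}\label{sec:couplings}

\subsection{Reduction to two types}\label{ssec:reduction}

Call an ABBM {\bf intact} if no block ever disappears. Until a block disappears, only neighbouring blocks collide, so up to that time the process is unchanged if we relabel its blocks alternately as positive and negative. Almost surely on survival, the process restarted from some integer time is intact. By the Markov property, Theorem \ref{thm:lines} and the absolute continuity in Theorem \ref{thm:law} therefore follow from the corresponding statements for two types, on the event that the process is intact. We consider two types from now on, unless stated otherwise.

\subsection{The conservative coupling}

Following \cite{AGJM,AAK}, when a positive and a negative particle meet we replace them by one {\bf neutral} particle, regarded as a descendant of both. It starts a BBM of neutral particles which interact with nothing. The descendants of any set of particles of one sign then form a BBM, since no two of them ever merge.

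In particular, $\Xi_t=B^+_t-B^-_t$, where $B^\pm$ are the dependent BBMs formed by the descendants of the initial positive and negative particles. We put
\[
Z_t=W_t^+-W_t^-,\qquad Z=W^+-W^-,\qquad\Delta=D^+-D^-.
\]
These are functions of the trajectory $\Xi$, and $Z$ agrees with \eqref{eq:Z}. By linearity, Proposition \ref{prop:density} holds with $\Xi$ and $Z$ in place of $B$ and $W$.

\subsection{Extra births}

A {\bf boost} starting at time $T$ gives each positive particle $u$ an additional branching rate $a_u(t)\ge0$, which is a predictable function of the history of the boosted process. We require $\sum_ua_u(t)$ to be bounded by a constant, and to vanish outside a bounded subinterval of $[T,\infty)$. Births due to the additional rates are called {\bf extra}. Quantities that refer to the boosted process carry a tilde.

\begin{lemma}\label{lem:boost}
Let $\Xi$ be an ABBM, and $\tilde\Xi$ a boosted ABBM with the same initial configuration.
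\begin{enumerate}
\item[(a)] The total variation distance between the laws of $\Xi$ and $\tilde\Xi$ is at most $\big(\E\int\sum_ua_u(t)^2\,dt\big)^{1/2}$.
\item[(b)] The processes can be coupled so that they agree up to time $T$, every positive particle of $\Xi$ belongs to $\tilde\Xi$, and
\begin{equation}\label{eq:diff}
\tilde Z(z)-Z(z)=\sum_mw_z(t_m,x_m)W^{(m)}(z),\quad
\tilde\Delta-\Delta=\sum_mw_{\sqrt2}(t_m,x_m)D^{(m)}.
\end{equation}
Here $(t_m,x_m)$ is the time and place of the $m$th extra birth. The pair $(W^{(m)},D^{(m)})$ is standard, and is independent of the earlier pairs and the history up to time $t_m$ taken together.
\item[(c)] In this coupling, if no block of either process disappears after time $T$, then for each $j$ the $j$th blocks of the two processes share a particle at all times $t\ge T$.
\end{enumerate}
Part (b) also holds, with $t_m=0$, if $\tilde\Xi$ is instead an ABBM with additional positive particles in its initial configuration.
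\end{lemma}

\begin{proof}
By Girsanov's theorem for point processes~\cite{Bre}, the relative entropy of $\tilde\Xi$ with respect to $\Xi$ is at most
\[
\E\int\sum_u\big((1+a_u)\log(1+a_u)-a_u\big)\,dt\le\frac12\,\E\int\sum_ua_u^2\,dt.
\]
Pinsker's inequality gives (a).

For (b) we use marked particles, as in \cite[Section 4.1]{AAK}. Unmarked particles belong to both processes, marked positive particles only to $\tilde\Xi$, and marked negative particles only to $\Xi$. Children inherit sign and mark, except that an extra birth always adds a marked positive particle. Unmarked particles of opposite signs annihilate. When a marked particle meets an unmarked particle of the opposite sign, the unmarked particle is removed and the marked one changes sign. There are no other interactions.

A meeting of the last kind is an annihilation in the process to which the marked particle belonged. In the other process, the marked particle takes the place of the removed one. So both processes have the correct laws. Marked particles are never removed, and each contributes $+1$ to $\tilde\Xi-\Xi$. We may therefore drive the marked family started by the $m$th extra birth by its own independent standard BBM, which gives (b).

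For (c), a positive block of $\Xi$ consists of unmarked particles, and so does a negative block of $\tilde\Xi$. An unmarked particle has only unmarked ancestors. In both processes it lies in the block with the same number as that of its ancestor at time $T$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $E$ be a set of trajectories on which positive particles are always present, with $\P(\Xi\in E)>0$. For all large $n$ there is a boost starting at time $n$ such that, with positive probability, $\Xi\in E$, $\tilde\Xi\in E$, and there is at least one extra birth.
\end{lemma}

\begin{proof}
For $t\in[n,n^2]$, share the rate $1/t$ equally among the positive particles. The total variation distance in Lemma \ref{lem:boost}(a) is at most $n^{-1/2}$. The probability that $\Xi\in E$ and there is no extra birth is at most $1/n$.

Given $\eps>0$, choose an event $E'$ depending on a bounded time interval with $\P(\Xi\in E\triangle E')<\eps$. For large $n$, we have $\Xi\in E'$ if and only if $\tilde\Xi\in E'$. Hence $\P(\Xi\in E,\ \tilde\Xi\notin E)\le2\eps+n^{-1/2}$. Take $\eps<\P(\Xi\in E)/4$.
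\end{proof}

As a first application we recover a fact from \cite[Section 4]{AAK}:
\begin{equation}\label{eq:Delta}
\Delta\ne0\quad\text{almost surely on survival}.
\end{equation}
Indeed, by symmetry it suffices to consider the event that $\Delta=0$ and positive particles are always present. An extra birth makes $\tilde\Delta>\Delta$, so by Lemma \ref{lem:rigid} this event is null.

\section{Limiting speeds of the interfaces}\label{sec:speeds}

Let the initial blocks be $0,\dots,k$, where $k\ge1$, with alternating signs $\sigma_0,\dots,\sigma_k$. Let $\cI$ be the event that the process is intact. {\bf Family} $j$ consists of the non-neutral descendants of the initial block $j$, and $\Xi^j_t$ is its unsigned counting measure. On $\cI$, family $j$ is the $j$th block at all times.

For an integer $s\ge0$, let $B^{j,s}$ be the BBM formed by all descendants, neutral or not, of the particles in family $j$ at time $s$. Its martingale limits are $W^{j,s}$ and $D^{j,s}$. We set $B^{-1,s}=B^{k+1,s}=0$. For $t\ge s$ we have $\Xi_t=\sum_j\sigma_jB^{j,s}_t$. Also, on $\cI$, every neutral particle of $B^{j,s}$ belongs to $B^{j-1,s}$ or $B^{j+1,s}$.

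Since $B_t^{j,s}$ decreases with $s$, we can define the decreasing limits
\[
\Phi_j(\lambda)=\lim_{s\to\infty}W^{j,s}(\lambda),\qquad\Delta_j=\lim_{s\to\infty}D^{j,s}.
\]
They are non-negative, and
\begin{equation}\label{eq:shares}
Z=\sum_j\sigma_j\Phi_j,\qquad\Delta=\sum_j\sigma_j\Delta_j.
\end{equation}
As a decreasing limit of continuous functions, $\Phi_j$ is upper semicontinuous on $(-\sqrt2,\sqrt2)$. By Lemma \ref{lem:rate} and Borel--Cantelli, $W^{j,n}_n-W^{j,n}\to0$ locally uniformly. So, almost surely, for all $|\lambda|<\sqrt2$,
\begin{equation}\label{eq:mass}
\int w_\lambda(n,x)\,\Xi^j_n(dx)\to\Phi_j(\lambda)\qquad\text{as }n\to\infty\text{ along the integers}.
\end{equation}

\subsection{The outermost blocks}

\begin{lemma}\label{lem:edge}
Almost surely on $\cI$, we have $\Delta_k>0$ and $\Delta_j=0$ for all $j<k$. Moreover, neither $\Phi_0$ nor $\Phi_k$ vanishes identically.
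\end{lemma}

\begin{proof}
We first show that at most one $\Delta_j$ is positive. Let $A$ exceed all initial positions, and let $\cH_A$ be the event that no particle, neutral or not, ever reaches the line $\sqrt2t+A$. Then $\P(\cH_A)\to1$ as $A\to\infty$. Let
\[
Y^j_t=\sum_u\big(\sqrt2t+A-X_u(t)\big)\,w_{\sqrt2}(t,X_u(t)),
\]
where the sum is over the particles of family $j$ whose ancestral lines have not reached this line. For a BBM, the corresponding sum is a non-negative martingale. Under the associated many-to-one formula, the distance from an ancestral line to the line $\sqrt2t+A$ is a three-dimensional Bessel process; see \cite{Kyp}.

An ABBM can be obtained from independent BBMs, one for each initial particle, by deleting colliding particles along with their descendants. On $\cI$, ancestral lines of living particles in different families have never met. Applying the many-to-one formula to pairs of these independent BBMs gives, for $i\ne j$,
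\[
\E[Y^i_tY^j_t;\cI]\le\sum_{x,x'}(A-x)(A-x')e^{\sqrt2(x+x')}\,\P\big(\mathsf R_r\ne\mathsf R'_r\text{ for all }r\le t\big).
\]
Here $x$ and $x'$ run over the initial blocks $i$ and $j$, and $\mathsf R,\mathsf R'$ are independent Bessel processes started at $A-x$ and $A-x'$. The drift $1/\mathsf R-1/\mathsf R'$ of their difference points towards $0$, so they meet almost surely. Hence $\min(Y^i_t,Y^j_t)\to0$ in probability on $\cI$.

Given $\cF_s$, the truncated martingale of $B^{j,s}$ starts from $Y^j_s$, and on $\cH_A$ it converges to $D^{j,s}\ge\Delta_j$. So $\P(\cH_A,\ \Delta_j>\eps\mid\cF_s)\le Y^j_s/\eps$. For any $\eta>0$ it follows that
\[
\P\big(\cI\cap\cH_A,\ \min(\Delta_i,\Delta_j)>\eps\big)\le\P\big(\cI,\ \min(Y^i_s,Y^j_s)>\eta\big)+2\eta/\eps.
\]
Letting $s\to\infty$, $\eta\to0$, $\eps\to0$ and $A\to\infty$ in turn proves the claim. By \eqref{eq:Delta} and \eqref{eq:shares}, exactly one $\Delta_j$ is positive on $\cI$.

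Next, let $j<k$. On $\cI$, the rightmost particle of $B^{j,s}_t$ either lies to the left of block $j+1$, or is neutral and belongs to $B^{j-1,s}_t+B^{j+1,s}_t$. This sum is a BBM, since $\sigma_{j-1}=\sigma_{j+1}$. Lemma \ref{lem:tip} gives $D^{j,s}\le D^{j-1,s}+D^{j+1,s}$, and hence $\Delta_j\le\Delta_{j-1}+\Delta_{j+1}$. So the positive one must be $\Delta_k$.

Consequently $D^{k,s}>D^{k-1,s}$ for some $s$. By \eqref{eq:Mad}, applied along almost surely convergent subsequences, there is a $\lambda\in(0,\sqrt2)$ with $W^{k,s}(\lambda)>W^{k-1,s}(\lambda)$. On $\cI$ we have $\Xi^k_n\ge B^{k,s}_n-B^{k-1,s}_n$, so \eqref{eq:mass} gives $\Phi_k(\lambda)>0$. The statement for $\Phi_0$ follows by reflection.
\end{proof}

\subsection{Existence of the speeds}

\begin{prop}\label{prop:speeds}
Almost surely on survival, $Z$ does not vanish identically, and for each $1\le j\le K$ the ratios $I_j^\pm(t)/t$ converge to a common limit $\lambda_j\in(-\sqrt2,\sqrt2)$ with $Z(\lambda_j)=0$.
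\end{prop}

\begin{proof}
Restarting the process at time $s$ multiplies $Z(z)$ by $e^{(1+z^2/2)s}$, so it suffices to work on $\cI$. The case of a single block is covered by \eqref{eq:pos}. Let $O_j=\{\lambda\in(-\sqrt2,\sqrt2):\Phi_j(\lambda)>0\}$.

Apply Lemma \ref{lem:half} to $B^{j,s}$ and let $s\to\infty$. This shows that each closed half-line with endpoint $\lambda n$ carries at most $\Phi_j(\lambda)/2+o(1)$ of the integral in \eqref{eq:mass}. So if $\lambda\in O_j$, then block $j$ has particles strictly on both sides of $\lambda n$ for all large $n$. Since the blocks are ordered, every point of $O_i$ is smaller than every point of $O_j$ when $i<j$. In particular these sets are disjoint. By \eqref{eq:shares}, their union is $\{Z\ne0\}$, and $\Phi_j=|Z|$ on $O_j$.

By Lemma \ref{lem:edge}, $O_0$ and $O_k$ are non-empty. Hence the analytic function $Z$ has isolated zeros, and for $1\le j\le k$ we may define
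\[
\lambda_j:=\sup\,(O_0\cup\dots\cup O_{j-1})=\inf\,(O_j\cup\dots\cup O_k)\in(-\sqrt2,\sqrt2).
\]
Let $\lambda<\lambda_j<\lambda'$ be points where $Z\ne0$. Then $\lambda n<I_j^-(n)<I_j^+(n)<\lambda'n$ for all large integers $n$. By a first moment bound and Borel--Cantelli, for large $n$ no ancestral line moves by more than $n^{2/3}$ during $[n-1,n]$. Considering the ancestors of the particles at $I_j^\pm(n)$, we obtain $I_j^\pm(t)/t\to\lambda_j$ along all real times.

Finally, $\lambda_j$ lies in the closures of $O_i$ and $O_{i'}$ for some $i<j\le i'$. By upper semicontinuity, both $\Phi_i(\lambda_j)$ and $\Phi_{i'}(\lambda_j)$ are at least $|Z(\lambda_j)|$. They cannot both be positive, so $Z(\lambda_j)=0$.
\end{proof}

\subsection{Non-equality of the speeds}

\begin{prop}\label{prop:distinct}
Almost surely, $\lambda_1<\dots<\lambda_K$.
\end{prop}

\begin{proof}
Suppose not. Then for some $s$ and $j$ the following event $E$ has positive probability: no block disappears after time $s$, the conclusion of Proposition \ref{prop:speeds} holds, $j<K$, and $\lambda_j=\lambda_{j+1}$. Apply Lemma \ref{lem:rigid} with $n\ge s$. With positive probability, both processes lie in $E$ and there is an extra birth.

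On this event, all particles in block $j$ of $\Xi$ are at $\lambda_jt+o(t)$, and all particles in block $j$ of $\tilde\Xi$ are at $\tilde\lambda_jt+o(t)$. These blocks share a particle by Lemma \ref{lem:boost}(c), so $\tilde\lambda_j=\lambda_j$. Therefore $\tilde Z(\lambda_j)=Z(\lambda_j)=0$. However, $\tilde Z>Z$ on the whole of $(-\sqrt2,\sqrt2)$, by \eqref{eq:diff} and \eqref{eq:pos}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lines} and \ref{thm:zeros}}

We work on the event of survival. Let $\lambda\in(-\sqrt2,\sqrt2)$ be a zero of $Z$ of order $m$, say $Z(\lambda+u)=au^m+O(u^{m+1})$ with $a\ne0$. Locally uniformly in $y$,
\[
P_{m+1}Z\big(\lambda+y/\sqrt t,1/t\big)=a\,t^{-m/2}\big(\mathrm{He}_m(y)+o(1)\big),
\]
where $\mathrm{He}_m(y)=\sum_n\frac{(-1/2)^n}{n!}\frac{d^{2n}}{dy^{2n}}y^m$ is the $m$th Hermite polynomial. This polynomial has $m$ simple real zeros, so it takes alternating signs at some points $y_0<\dots<y_m$. By Proposition \ref{prop:density}, for large $t$ the measure $\Xi_t$ gives masses of alternating signs to the unit intervals starting at the points $\lambda t+y_i\sqrt t$. Hence at least $m$ interfaces have speed $\lambda$, and Proposition \ref{prop:distinct} gives $m=1$. Together with Proposition \ref{prop:speeds}, this shows that the zeros of $Z$ are exactly $\lambda_1,\dots,\lambda_K$, and that they are simple.

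Fix $j$ and $r$, and let $q=2r+2$. By the implicit function theorem, there is an analytic function $\zeta_q$ near $0$ with $\zeta_q(0)=\lambda_j$ and $P_qZ(\zeta_q(\eps),\eps)=0$. It satisfies
\[
\zeta_q'(0)=\frac{Z''(\lambda_j)}{2Z'(\lambda_j)},\qquad\zeta_{q+1}(\eps)-\zeta_q(\eps)=O(\eps^q).
\]
Let $c_{j,n}$ be the coefficient of $\eps^{n+1}$ in $\zeta_q$, which is the same for all $q>n+1$. Put $x_t=t\zeta_q(1/t)$. For $|y-x_t|\le1$ we have $P_qZ(y/t,1/t)=(Z'(\lambda_j)+o(1))(y-x_t)/t$. By Proposition \ref{prop:density}, the $\Xi_t$-masses of $[x_t-t^{-r},x_t]$ and $[x_t,x_t+t^{-r}]$ are respectively
\[
\mp\tfrac12\big(Z'(\lambda_j)+o(1)\big)\,t^{-2r-1}g_t(x_t).
\]
So for large $t$ there are particles of both signs within distance $t^{-r}$ of $x_t$. The interval between them contains $[I_i^-(t),I_i^+(t)]$ for some $i$, and $i=j$ because the speeds are distinct. Thus $I_j^\pm(t)=x_t+O(t^{-r})$, which is the required expansion.

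This proves Theorem \ref{thm:zeros}, and Theorem \ref{thm:lines} for two types. The general case follows from Section \ref{ssec:reduction}, since a shift of time preserves both the speeds and the form of the expansion.\qed

\section{Law of the limiting speeds}\label{sec:law}

\subsection{A criterion for absolute continuity}

Let $\be_1,\dots,\be_k$ be the unit vectors of $\R^k$. We call a sub-probability measure $\rho$ on $\R^k$ {\bf $(C,\eta)$-regular at scale} $h\in(0,1]$ if, for all $i$ and all bounded Lipschitz functions $\varphi$,
\begin{equation}\label{eq:regular}
\Big|\int\big(\varphi(x+h\be_i)-\varphi(x)\big)\,\rho(dx)\Big|\le Ch^\eta\big(\|\varphi\|_\infty+h\operatorname{Lip}\varphi\big).
\end{equation}
Replacing $\be_i$ by $-\be_i$ gives the same condition. For $h$ bounded away from $0$ it holds trivially with a large $C$, so only small $h$ will matter. Fix a smooth probability density $\chi$ supported in $[0,1]^k$, and let $\chi_r=r^{-k}\chi(\cdot/r)$.

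\begin{lemma}\label{lem:criterion}
If $\rho$ is $(C,\eta)$-regular at all scales, with $\eta>0$, then $\|\rho-\rho*\chi_r\|_{\rm TV}\le C'r^\eta$ for $r\le1$, where $C'$ depends only on $C$, $\eta$ and $\chi$. In particular, $\rho$ is absolutely continuous.
\end{lemma}

\begin{proof}
Smoothing a function bounded by $1$ with $\chi_r$ gives a function with Lipschitz constant $O(1/r)$. Applying \eqref{eq:regular} in one coordinate at a time, we see that translating $\rho*\chi_r$ or $\rho*\chi_{r/2}$ by a vector in $[0,r]^k$ changes it by $O(r^\eta)$ in total variation. So both measures are within $O(r^\eta)$ of $\rho*\chi_r*\chi_{r/2}$. Sum over the scales $r,r/2,r/4,\dots$, and use that $\rho*\chi_r\to\rho$ weakly as $r\to0$.
\end{proof}

We apply this to a localized law of the zeros of $Z$. Fix $b<\sqrt2$, $\beta>0$ and $\ell\in\Sigma_k$ with $|\ell_j|\le b-\beta$ and $\ell_{j+1}-\ell_j\ge\beta$ for all $j$. Take $p,\kappa,\theta_0$ from Lemma \ref{lem:rate}, put $\gamma=1-1/p$, and fix $\delta>0$ with
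\begin{equation}\label{eq:delta}
100\,\delta\le\min\{\kappa,\ \theta_0,\ \beta,\ \beta^2/2,\ \gamma(2-b^2)/6\}.
\end{equation}
Let $U_j\subset U$ be the closed disc of radius $2\delta$ about $\ell_j$. We consider functions that are continuous on these discs, analytic inside them, and real on the real axis. Write $\|f\|_j=\sup_{U_j}|f|$ and $\|f\|=\max_j\|f\|_j$. For $L\ge1$, let $\cG_L$ be the set of such functions with $\|f\|\le L$ and, for every $j$,
\[
(-1)^{k-j}f'\ge1/L\ \text{ on }[\ell_j-\delta,\ell_j+\delta],\qquad\pm(-1)^{k-j}f(\ell_j\pm\delta)\ge1/L.
\]
Such an $f$ has a unique zero $\Lambda_j(f)$ in $[\ell_j-\delta,\ell_j+\delta]$. Let $\Lambda=(\Lambda_1,\dots,\Lambda_k)$.

Suppose that $f_0$, $f$ and $f+g$ lie in $\cG_{2L}$, and let $y=\Lambda_j(f_0)$. The mean value theorem gives $|\Lambda_j(f+g)-\Lambda_j(f)|\le2L\|g\|_j$. Together with Cauchy's estimates, it also gives
\begin{equation}\label{eq:move}
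\Lambda_j(f+g)-\Lambda_j(f)=-\frac{g(y)}{f_0'(y)}+O\big(\|g\|_j(\|g\|_j+\|f-f_0\|)\big).
\end{equation}

Choose $\eps_0>0$ so that all functions within distance $2\eps_0$ of $\cG_L$ lie in $\cG_{2L}$, and let $\psi(f)=(1-\operatorname{dist}(f,\cG_L)/\eps_0)_+$. Given a normalization $N\ge1$, put $F_t=Z_t/N$ and $F=Z/N$, and define
\[
\rho(A)=\E\big[\psi(F);\ \Lambda(F)\in A\big].
\]

Below, implied constants and the exponent $\eta>0$ may depend on everything except $h$, $N$ and the particular initial configuration, and may change from line to line. An event is {\bf likely} if its probability is $1-O(h^\eta)$.

\begin{lemma}\label{lem:shift}
Suppose that $F$ is coupled with a random function $\tilde F$ whose law is within $O(h^\eta)$ of that of $F$ in total variation. Suppose that, on a likely event, $\|\tilde F-F\|=O(h^\eta)$ and either $\psi(F)=0$ or
\[
\Lambda(\tilde F)=\Lambda(F)+\sigma h\be_i+O(h^{1+\eta}),
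\]
where $\sigma$ is a fixed sign. Then \eqref{eq:regular} holds for this $i$.
\end{lemma}

\begin{proof}
Up to errors $O(h^\eta\|\varphi\|_\infty)$, the integral $\int\varphi\,d\rho$ equals $\E[\psi(\tilde F)\varphi(\Lambda(\tilde F))]$. Since $\psi$ is Lipschitz, we may restrict to the likely event and replace $\psi(\tilde F)$ by $\psi(F)$. Replacing $\Lambda(\tilde F)$ by $\Lambda(F)+\sigma h\be_i$ then costs $O(h^{1+\eta}\operatorname{Lip}\varphi)$.
\end{proof}

\subsection{Existence of the density}

\begin{prop}\label{prop:small}
Given $R$, there are $C,\eta>0$ with the following property. For every $N\ge1$ and every initial configuration of at most $RN$ particles in $[-R,R]$, the measure $\rho$ is $(C,\eta)$-regular at all scales $h\le N^{-3/4}$.
\end{prop}

\begin{proof}
Fix $i$ and a small $h$. The plan is to add about $h^{-1/2}$ particles near the $i$th interface, at a time when about $h^{-3/2}$ particles are there. This is too few to change the law by much, but enough for a law of large numbers.

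Define $T$ by $Ne^{(1-\ell_i^2/2)T}=h^{-3/2}$. Since $1\le N\le h^{-4/3}$,
\[
\frac16\log\frac1h\le T\le\frac3{2-b^2}\log\frac1h.
\]
Let $\omega=e^{10\delta T}$. Then $1/\omega\le h^\delta$, and by \eqref{eq:delta},
\begin{equation}\label{eq:omega}
\max\{e^{-\kappa T},\ e^{-\beta^2T/2},\ h^{\gamma/2},\ h^{1/4}\}\le\omega^{-10}.
\end{equation}
By Lemma \ref{lem:rate} and Markov's inequality, it is likely that
\begin{equation}\label{eq:close}
\sup_{t\ge T}\|F_t-F\|\le\omega^{-9}.
\end{equation}

{\it The boost.} Call a positive particle of $\tilde\Xi$ at position $x$ and time $t\in[T,T+1]$ {\bf eligible} if $|x-\ell_it|\le2\delta t$. For such $(t,x)$ and $z\in U_j$, the quantity $t^{-1}\log|w_z(t,x)|$ is within $9\delta$ of $-(1-\ell_i^2/2)-(\ell_i-\ell_j)^2/2$. So, for small $h$,
\begin{equation}\label{eq:weights}
\omega^{-1}h^{3/2}\le N^{-1}|w_z(t,x)|\,e^{(\ell_i-\ell_j)^2T/2}\le\omega h^{3/2}.
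\end{equation}
Let $n_t$ be the number of eligible particles at time $t$, and let $n_*=\omega^{-2}h^{-3/2}$. If $F_T\notin\cG_{2L}$, we do nothing, and put $d=0$ and $y=\ell_i$. Otherwise, put $y=\Lambda_i(F_T)$ and $d=|F_T'(y)|$, and give each eligible particle the additional rate
\[
a_u(t)=\frac{h\,d\,N}{w_y(t,X_u(t))\,\max(n_t,n_*)}.
\]
We have $d=O(1)$, so by \eqref{eq:weights},
\[
\sum_ua_u=O(\omega h^{-1/2}),\qquad\sum_ua_u^2=O(\omega^4h^{1/2}).
\]
By Lemma \ref{lem:boost}(a) and \eqref{eq:omega}, the laws of $F$ and $\tilde F=\tilde Z/N$ are within $O(1/\omega)$ in total variation. We couple them as in Lemma \ref{lem:boost}(b).

{\it There are enough eligible particles.} We claim that, uniformly in $t\in[T,T+1]$,
\begin{equation}\label{eq:enough}
\P\big(\psi(F)>0,\ n_t<n_*\big)=O(h^\eta).
\end{equation}
If $\psi(F)>0$ and \eqref{eq:close} holds, then $F_t\in\cG_{2L}$. Hence $F_t(\ell')\ge1/(2L)$, where $\ell'=\ell_i+(-1)^{k-i}\delta$. The positive particles of $\Xi$ at distance more than $\delta t$ from $\ell't$ all belong to $B^+$. By a Gaussian tail bound, their expected contribution to $F_t(\ell')$ is $O(e^{-\delta^2T/4})$, so it is likely that they contribute at most $1/(4L)$. The other positive particles of $\Xi$ are eligible, and each contributes at most $\omega h^{3/2}$. Thus $n_t\ge\omega^{-1}h^{-3/2}/(4L)\ge n_*$, which proves \eqref{eq:enough}.

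{\it The effect of the boost.} Let $G=\tilde F-F$. The expected number of extra births is $O(\omega h^{-1/2})$. By \eqref{eq:diff} and \eqref{eq:weights},
\[
\E\|G\|_j=O\big(\omega^2h\,e^{-(\ell_i-\ell_j)^2T/2}\big).
\]
It is therefore likely that
\begin{equation}\label{eq:Gnorm}
\|G\|_i\le\omega^3h,\qquad\|G\|_j\le\omega^{-7}h\quad\text{for }j\ne i.
\end{equation}
Next, let $v_m=N^{-1}w_y(t_m,x_m)\le\omega h^{3/2}$, so that $G(y)=\sum_mv_mW^{(m)}(y)$. The compensator of $\sum_mv_m$ is
\[
Q=hd\int_T^{T+1}\min(1,n_t/n_*)\,dt.
\]
The terms $v_m(W^{(m)}(y)-1)$ are martingale differences, by Lemma \ref{lem:boost}(b). The von Bahr--Esseen inequality and the $L^2$ isometry for compensated point processes give
\begin{align*}
\Big\|\sum_mv_m\big(W^{(m)}(y)-1\big)\Big\|_{L^p}&=O\big((\omega h^{-1/2})^{1/p}\,\omega h^{3/2}\big)=O(\omega^2h^{1+\gamma/2}),\\
\Big\|\sum_mv_m-Q\Big\|_{L^2}&=O\big((\omega h^{-1/2})^{1/2}\,\omega h^{3/2}\big)=O(\omega^2h^{5/4}).
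\end{align*}
By \eqref{eq:enough}, we also have $\E[hd-Q;\ \psi(F)>0]=O(h^{1+\eta})$, and $Q\le hd$. Markov's inequality and \eqref{eq:omega} now show that, on a likely event, either $\psi(F)=0$ or
\begin{equation}\label{eq:Gy}
G(y)=hd+O(h^{1+\eta}).
\end{equation}

{\it Conclusion.} Suppose that $\psi(F)>0$ and that \eqref{eq:close}, \eqref{eq:Gnorm} and \eqref{eq:Gy} hold. Then $F_T$, $F$ and $\tilde F$ lie in $\cG_{2L}$. For $j\ne i$, the zero $\Lambda_j$ moves by at most $2L\omega^{-7}h$. By \eqref{eq:move} with $f_0=F_T$, $f=F$ and $g=G$, the zero $\Lambda_i$ moves by $-(-1)^{k-i}h+O(h^{1+\eta})$. Lemma \ref{lem:shift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}, absolute continuity]
By Section \ref{ssec:reduction} and symmetry, we may assume that there are two types and $k+1$ initial blocks, the last of them positive, and work on $\cI$. By Theorem \ref{thm:zeros}, $Z$ has exactly $k$ zeros, all simple. It is positive to the right of the last one, where it equals $\Phi_k$.

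Hence $Z\in\cG_L$ for some rational $b,\beta,\ell,\delta$ as above and some integer $L$. For this choice, $\psi(Z)=1$ and $\Lambda(Z)=(\lambda_1,\dots,\lambda_k)$. There are countably many choices. For each of them $\rho$ is absolutely continuous, by Proposition \ref{prop:small} with $N=1$ and Lemma \ref{lem:criterion}. So the speeds almost surely avoid any given Lebesgue null set.
\end{proof}

\subsection{Positivity of the density}

We now construct random initial configurations for which the vector of speeds is nearly uniform on a small cube, in a strong sense. Fix $\ell\in\Sigma_k$, and choose $b$ and $\beta$ accordingly. For $y\in\R^k$, define $\alpha_m(y)$ and $f_y$ by
\[
\prod_{j=1}^k(e^z-e^{y_j})=\sum_{m=0}^k(-1)^{k-m}\alpha_m(y)e^{mz},\qquad
f_y(z)=\prod_{j=1}^k(e^z-e^{y_j})\cdot2\int_0^{1/2}e^{zx}\,dx.
\]
The $\alpha_m$ are positive, smooth, and non-decreasing in each $y_j$. Take $\delta$ small and then $L$ large, so that $f_y\in\cG_L$ whenever $|y-\ell|_\infty\le\delta/2$. For these $y$ we have $\Lambda(f_y)=y$.

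Let $\xi_y$ be the random configuration which has, for each $0\le m\le k$, exactly $\lceil N\alpha_m(y)\rceil$ particles of sign $(-1)^{k-m}$, placed independently and uniformly in $[m,m+1/2]$. Let $\upsilon$ be the uniform law on the cube $|y-\ell|_\infty\le\delta/4$. Sample $Y$ from $\upsilon$, start the process from $\xi_Y$, and write $\rho_N$ for the resulting measure $\rho$.

\begin{prop}\label{prop:uniform}
For every Borel set $A$, we have $\rho_N(A)\to\upsilon(A)$ as $N\to\infty$.
\end{prop}

\begin{proof}
Condition on $Y=y$. By \eqref{eq:branch}, the particles in each interval $[m,m+1/2]$ contribute independent, identically distributed terms to $Z$. The von Bahr--Esseen inequality and Cauchy's formula show that $\|F-f_y\|$ has $L^p$ norm $O(N^{-\gamma})$. Hence $\rho_N\to\upsilon$ weakly.

We claim that $\rho_N$ is regular at all scales, with constants that do not depend on $N$. For $h\le N^{-3/4}$ this follows by averaging Proposition \ref{prop:small}. So let $h$ be small, with $N\ge h^{-4/3}$.

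The configuration $\xi_{y+h\be_i}$ can be obtained from $\xi_y$ by adding $O(hN)$ independent particles. Add first the positive and then the negative ones. Apply Lemma \ref{lem:boost}(b) to each step, with the signs exchanged in the second, and glue the two couplings along the intermediate process. This couples $F$ with the function $\tilde F$ for the process started from $\xi_{y+h\be_i}$. Put $G=\tilde F-F$ and $g=f_{y+h\be_i}-f_y$. By \eqref{eq:diff} and the same moment bound as above, $\|G-g\|$ has $L^p$ norm
\[
O\big((hN)^{1/p}/N\big)=O(h^{1+\gamma/3}).
\]
It is therefore likely that $\|G-g\|\le h^{1+\gamma/6}$ and $\|F-f_y\|\le h^\gamma$. Also $\|g\|=O(h)$. Applying \eqref{eq:move} twice with $f_0=f_y$, we obtain
\[
\Lambda(\tilde F)-\Lambda(F)=\Lambda(f_y+g)-\Lambda(f_y)+O(h^{1+\eta})=h\be_i+O(h^{1+\eta}).
\]
The laws of $Y$ and $Y+h\be_i$ are within $O(h)$ in total variation, and hence so are the unconditional laws of $F$ and $\tilde F$. Lemma \ref{lem:shift} proves the claim.

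By Lemma \ref{lem:criterion}, $|\rho_N(A)-\rho_N*\chi_r(A)|\le C'r^\eta$ uniformly in $N$. For fixed $r$, weak convergence gives $\rho_N*\chi_r(A)\to\upsilon*\chi_r(A)$. Finally, $\upsilon*\chi_r(A)\to\upsilon(A)$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}, positivity]
Let $A\subset\Sigma_k$ have positive Lebesgue measure. We must show that, with positive probability, $K=k$ and $(\lambda_1,\dots,\lambda_k)\in A$.

Take $\ell$ to be a density point of $A$. Then $\upsilon(A)>0$, so $\rho_N(A)>0$ for some $N$. If $\psi(F)>0$, then $Z$ changes sign at least $k$ times. As $\xi_Y$ has $k$ interfaces, Theorem \ref{thm:zeros} shows that the process is then intact, with speeds $\Lambda(F)$. So there are block sizes $n_0,\dots,n_k$, and a set of positions of positive Lebesgue measure, from which the process is intact with speeds in $A$ with positive probability. By Section \ref{ssec:reduction}, this remains true whatever the types of the $k+1$ blocks are.

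Now consider the given ABBM, with any number of types and $K(0)\ge k$. A block can gain one particle by branching. It can lose one, with the other block sizes unchanged, if a neighbouring block first branches and then collides with it. Any finite sequence of such moves has positive probability. So, after removing surplus blocks from the right, we find that with positive probability there are exactly $k+1$ blocks at time $1$, of sizes $n_0,\dots,n_k$.

Suppose further that there is no branching during $[1,2]$. Until the first collision, the positions form a Brownian motion in the open convex set on which the blocks are in order. Brownian motion killed on leaving this set has a positive transition density. Hence the configuration at time $2$ lies in the above set of positions with positive probability, and the Markov property completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

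Theorem \ref{thm:lines} shows that the gap $I_j^+(t)-I_j^-(t)$ decays faster than any power of $t$, but it does not give the true rate.

\begin{question}
Does $t^{-1}\log(I_j^+(t)-I_j^-(t))$ converge in probability, and how does the limit depend on $\lambda_j$?
\end{question}

The proof of Theorem \ref{thm:law} gives no pointwise information about the density.

\begin{question}
Is the density of $(\lambda_1,\dots,\lambda_k)$ continuous? How does it behave when two speeds approach each other, or when a speed approaches $\pm\sqrt2$?
\end{question}

Finally, Section \ref{sec:speeds} relies on the fact that blocks keep their order. The questions of \cite[Sections 6.1 and 6.3]{AAK}, on processes without this property and on higher dimensions, are not addressed here.

\end{document}
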